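\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Mc}{\mathcal{M}_{\mathrm{cpx}}}
\newcommand{\Mk}{\mathcal{M}_{\mathrm{K\ddot{a}h}}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sred}{\mathrm{Stab}_{\mathrm{red}}}
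\newcommand{\ACY}{\overline{\mathrm{Aut}}_{\mathrm{CY}}}
\newcommand{\Kn}{K_{\mathrm{num}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Mirror symmetry for lattice-polarized abelian varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Lai identified the moduli space of lattice-polarized abelian surfaces with the stringy K\"ahler moduli space of a mirror partner, whenever such a partner exists. We prove this identification for abelian varieties of every dimension, possibly twisted by a rational $B$-field, as an isomorphism of orbifolds sending periods to central charges. We then show that a mirror partner exists exactly when the family admits a maximal degeneration. Polarizing the K\"ahler side by a sublattice gives a mirror isomorphism for every abelian variety. Finally, we classify mirror pairs with real multiplication by a maximal order in terms of the narrow class group.
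\end{abstract}

\tableofcontents

\section{Introduction}

A basic expectation of mirror symmetry is that a single space parametrizes both the complex structures on a Calabi--Yau manifold and the complexified K\"ahler structures on its mirror. To make this a global statement, one describes the K\"ahler side as a space of Bridgeland stability conditions modulo autoequivalences, the \emph{stringy K\"ahler moduli space} \cite{Bri07,Bri09}.

This was carried out for elliptic curves by Bridgeland \cite{Bri09}, for the mirror families of K3 surfaces of \cite{Dol96} by Bayer and Bridgeland \cite{BB17}, and for self-products of elliptic curves in dimension two by Fan, Kanazawa and Yau \cite{FKY21}. Fan and Lai \cite[Theorem~1.2]{FL26} treated all abelian surfaces that have a mirror partner. In higher dimension, Golyshev, Lunts and Orlov \cite{GLO01} defined a mirror relation between abelian varieties equipped with complexified K\"ahler classes. Lunts \cite{Lun20} arranged such pairs into families. He showed that the monodromy group of one family agrees, up to finite index and finite kernels, with the cohomological autoequivalence group of a very general member of the other. These two works do not involve stability conditions, and a comparison up to finite groups does not identify the moduli spaces.

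In this paper, we prove the theorem of Fan and Lai in every dimension and determine its exact range of validity. It is natural here to allow a $B$-field, as in \cite{KO03}. A \emph{twisted abelian variety} is a complex abelian variety $X$ together with a class $B\in H^2(X,\bQ)/H^2(X,\bZ)$, which we suppress from the notation. It is \emph{untwisted} if $B=0$. We write $g=\dim X$, and $\Db(X)$ for the bounded derived category of $B$-twisted coherent sheaves.

The role of the Mukai lattice is played by
$$
H_X:=e^B\,H^*(X,\bZ)\subseteq H^*(X,\bQ).
$$
A pair $(v,\xi)\in H_1(X,\bQ)\oplus H^1(X,\bQ)$ acts on cohomology by $x\mapsto\iota_vx+\xi\wedge x$. The pairs preserving $H_X$ form a lattice $\Lambda_X$. A \emph{spin isomorphism} is a group isomorphism $\beta\colon H_X\to H_Y$ with $\beta\Lambda_X\beta^{-1}=\Lambda_Y$. Put
$$
\cK(X):=\{\omega\in\NS(X)\otimes\bC\mid\im\omega\text{ is ample}\},
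$$
and consider two subsets of $\bP(H^*(X,\bC))$:
\begin{itemize}
\item $\cQ^+(X)$, the set of lines $[e^\omega]$ with $\omega\in\cK(X)$;
\item $\cD(X)$, the set of lines $H^{g,0}$ of those linear complex structures on the real torus $X$ for which $\NS(X)$ is of type $(1,1)$ and the ample classes of $X$ are positive.
\end{itemize}
Let $N(X)$ and $T(X)$ be the smallest primitive sublattices of $H_X$ whose complexifications contain $\cQ^+(X)$ and $\cD(X)$, respectively. For an untwisted surface, these are the numerical Grothendieck group and the transcendental lattice.

\begin{defn}\label{defn:mirror}
A \emph{mirror map} is a spin isomorphism $\beta\colon H_X\to H_Y$ such that $\beta(e^\omega)$ spans $H^{g,0}(Y)$ for some $\omega\in\cK(X)$. We call $X$ and $Y$ \emph{mirror partners} if there is a mirror map with $\beta(T(X))=N(Y)$.
\end{defn}

Mirror maps express the relation of \cite{GLO01} in terms of spinors. Being mirror partners is a symmetric relation (Remark~\ref{rmk:family}). For untwisted surfaces it is equivalent to the relation of Fan and Lai (Proposition~\ref{prop:surfaces}).

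Let $\Mc(X)$ be the moduli stack of $\NS(X)$-polarized twisted abelian varieties of the same type as $X$. A numerical stability condition is \emph{reduced} if its central charge is given by a pure spinor. An autoequivalence is \emph{Calabi--Yau} if it acts trivially on $T(X)$. The stringy K\"ahler moduli space is the quotient stack
$$
\Mk(X):=\big[(\Sred(X)/\bC)\,\big/\,\ACY(X)\big],
$$
where $\Sred(X)$ is the space of all reduced stability conditions, and $\ACY(X)$ is the group of Calabi--Yau autoequivalences modulo those acting trivially on cohomology. For untwisted surfaces, the coarse spaces of these stacks are the spaces of \cite{FL26}.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be twisted abelian varieties of any dimension that are mirror partners. Then the mirror map induces isomorphisms of orbifolds
$$
\Mc(X)\cong\Mk(Y)\qquad\text{and}\qquad\Mk(X)\cong\Mc(Y).
$$
They identify the local systems $T(X)\cong N(Y)$ and $N(X)\cong T(Y)$, and they match periods with central charges.
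\end{thm}

Neither variety is assumed to be very general, and no component of the stability manifold is chosen. For a surface, being Calabi--Yau just means acting trivially on $H^{2,0}$. With the analogous weaker condition on $H^{g,0}$, the theorem would be false in dimension four; see Example~\ref{eg:weil}.

The next result says when a partner exists, and shows that this hypothesis is necessary.

\begin{thm}\label{thm:existence}
For a twisted abelian variety $X$ of dimension $g$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ admits a mirror partner.
\item For some twisted abelian variety $Y$ of dimension $g$, there is an isomorphism of orbifolds $\Mc(X)\cong\Mk(Y)$ under which the local systems $T(X)_\bQ$ and $N(Y)_\bQ$ are isomorphic.
\item Some family in $\Mc(X)$ over a punctured disc degenerates maximally, that is, the logarithm of a unipotent power of its monodromy on $H^1$ has rank $g$.
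\item All classes of $\NS(X)$ vanish on some $g$-dimensional subspace of $H_1(X,\bQ)$.
\end{enumerate}
An untwisted $X$ admits an untwisted partner if and only if $H_1(X,\bZ)$ is a direct sum of two subgroups on each of which $\NS(X)$ vanishes.
\end{thm}

\begin{cor}\label{cor:existence}
A twisted abelian variety $X$ admits a mirror partner if its Picard number satisfies $\rho(X)\le2$, or if $\End(X)$ is commutative. An abelian surface fails to admit one exactly when it has Picard number $4$, or is simple of Picard number $3$.
\end{cor}

Twisted partners thus give new cases even for surfaces. For instance, a surface with $\NS(X)\cong U(2)\oplus\bZ(-2)$ is excluded by \cite[Theorem~1.6]{FL26}.

To reach the remaining abelian varieties, we polarize the K\"ahler side as well, following an idea of Huybrechts and Kanazawa for K3 surfaces \cite{Huy05,Kan21}. For a primitive sublattice $P\subseteq N(Y)$, the space $\Mk(Y,P)$ parametrizes reduced stability conditions with central charge in $P_\bC$. The space $\Mc(Y,P)$ parametrizes generalized complex tori on which $P$ consists of Hodge classes. See Definitions~\ref{defn:cpxP} and~\ref{defn:kahP}. For $P=N(Y)$ these are $\Mk(Y)$ and $\Mc(Y)$.

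\begin{thm}\label{thm:all}
For every twisted abelian variety $X$, there exist a twisted abelian variety $Y$ of the same dimension and a primitive sublattice $P\subseteq N(Y)$ such that
$$
\Mc(X)\cong\Mk(Y,P)\qquad\text{and}\qquad\Mk(X)\cong\Mc(Y,P),
$$
with periods matching central charges. If $X$ is untwisted, then $Y$ can be taken to be an untwisted product of elliptic curves.
\end{thm}

We leave the following question open.

\begin{ques}
When $X$ has no mirror partner, is $\Mk(Y,P)$ the full stringy K\"ahler moduli space of a smooth and proper noncommutative deformation of $\Db(Y)$?
\end{ques}

Finally, let $F$ be a totally real field of degree $g$ with different $\fd$. If $X$ has real multiplication by $\cO_F$ and $\rho(X)=g$, then $\NS(X)$ is an invertible $\cO_F$-module. Together with the ample cone, it defines an element $\fc(X)$ of the narrow class group $\mathrm{Cl}^+(F)$.

\begin{cor}\label{cor:hilbert}
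Let $X$ and $Y$ be untwisted abelian varieties of dimension and Picard number $g$ with real multiplication by $\cO_F$. They are mirror partners if and only if $\fc(X)\cdot\tau(\fc(Y))\cdot\fd$ is a square in $\mathrm{Cl}^+(F)$ for some automorphism $\tau$ of $F$. In particular, a principally polarized such $X$ is self-mirror if and only if $\fd$ is a square in $\mathrm{Cl}^+(F)$.
\end{cor}

For $g=2$, genus theory turns the last statement into the case of fundamental discriminants of \cite[Corollary~1.8]{FL26}.

\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:cpx} describes the complex moduli in terms of pure spinors. Section~\ref{sec:kah} does the same for the stringy K\"ahler moduli, starting from the recent construction of stability conditions on projective varieties \cite{Li26,LLL26,Che26}. Section~\ref{sec:mirror} proves the results above and gives examples.

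\section{Lattice-polarized abelian varieties}\label{sec:cpx}

We first recall the linear algebra of spinors, and then use it to describe the period domain and the modular group of a lattice-polarized family.

\subsection{Pure spinors}

General references are \cite[Section~3]{GLO01} and \cite{Gua04}. In this subsection $X$ may be any twisted complex torus. Put $V=H_1(X,\bQ)$ and $\Lambda_\bQ=V\oplus V^*$, and regard a $2$-form $\theta$ as the map $v\mapsto\iota_v\theta$. The anticommutator of operators gives the bilinear form $\langle(v,\xi),(v',\xi')\rangle=\xi(v')+\xi'(v)$, for which
$$
\Lambda_X=\{(v,\,\xi-Bv)\mid v\in H_1(X,\bZ),\ \xi\in H^1(X,\bZ)\}
$$
is even and unimodular. Its Clifford algebra is $\End_\bZ(H_X)$ \cite[Proposition~3.2.1]{GLO01}. This has the following consequences.
\begin{itemize}
\item A spin isomorphism induces an isometry $\Lambda_X\to\Lambda_Y$. Every isometry is induced by a spin isomorphism, which is unique up to sign.
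\item Let $x\mapsto x^\vee$ be the anti-automorphism of $H^*(X,\bQ)$ fixing $H^1$. The Mukai pairing $(x,y)=-\int x^\vee\wedge y$ is unimodular on $H_X$ and makes $\Lambda_X$ self-adjoint. By Schur's lemma, spin isomorphisms preserve it up to sign.
\item Every $a\in\mathfrak{so}(\Lambda_\bR)$ acts on $H^*(X,\bR)$ as the unique traceless operator $\tilde a$ with $[\tilde a,\lambda]=a(\lambda)$ for all $\lambda\in\Lambda_\bR$. This action is defined over $\bQ$. We say that $a$ \emph{kills} $x$ if $\tilde ax=0$.
\end{itemize}

A nonzero $\gamma\in H^*(X,\bC)$ is a \emph{pure spinor} if its annihilator $\Ann\gamma\subseteq\Lambda_\bC$, which is always isotropic, has dimension $2g$. The annihilator then determines the line $[\gamma]$. If $a$ kills $\gamma$, then $a$ preserves $\Ann\gamma$. The pure spinors with nonzero component in $H^0$ are those with $\Ann\gamma\cap V^*_\bC=0$. They are the multiples of the classes $e^\omega$ with $\omega\in H^2(X,\bC)$, and $\Ann e^\omega=\{(v,-\omega v)\}$. For $g=2$, an even class is pure exactly when $(\gamma,\gamma)=0$.

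We call a pure spinor $\gamma$ \emph{non-degenerate} if $\Ann\gamma\cap\Ann\overline\gamma=0$. Then $\Ann\gamma$ is the $i$-eigenspace of a complex structure $J_\gamma\in\mathfrak{so}(\Lambda_\bR)$, called a generalized complex structure. There are two basic examples. One is a holomorphic volume form $\Omega_J$ for a complex structure $J$ on $V_\bR$. The other is $e^\omega$, where $\omega=\theta+i\eta$ and $\eta$ is non-degenerate. They give
\begin{equation}\label{eqn:matrices}
J_{\Omega_J}=\begin{pmatrix}-J&0\\0&J^t\end{pmatrix},\qquad
J_{e^\omega}=\begin{pmatrix}-\eta^{-1}\theta&-\eta^{-1}\\ \eta+\theta\eta^{-1}\theta&\theta\eta^{-1}\end{pmatrix}.
\end{equation}
Thus $\gamma$ is of the form $\Omega_J$ exactly when $J_\gamma$ preserves $V_\bR$ and $V_\bR^*$. We also record that
\begin{equation}\label{eqn:grading}
J_{e^{i\eta}}J_{e^{2i\eta}}\ \text{ acts by $-2$ on $V$ and by $-\tfrac12$ on $V^*$.}
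\end{equation}

Two non-degenerate pure spinors $\gamma,\gamma'$ form a \emph{K\"ahler pair} if $J_\gamma$ and $J_{\gamma'}$ commute and the form $\langle J_\gamma J_{\gamma'}\,\cdot\,,\,\cdot\,\rangle$ is positive definite. This relation is symmetric and is preserved by spin isomorphisms. Write $\Omega_X$ for the volume form of $X$ itself, and $\fu_X$ for the algebra of endomorphisms of $\Lambda_\bQ$ commuting with $J_{\Omega_X}$.

\begin{lem}\label{lem:pair}
Let $\gamma$ be a non-degenerate pure spinor.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $(\Omega_X,\gamma)$ is a K\"ahler pair and $I\subseteq\Lambda_\bR$ is isotropic and $J_{\Omega_X}$-stable, then $I_\bC\cap\Ann\gamma=0$.
\item $\Ann e^\omega$ is $J_{\Omega_X}$-stable if and only if $\omega$ is of type $(1,1)$. The pair $(\Omega_X,\gamma)$ is K\"ahler if and only if $[\gamma]=[e^\omega]$ with $\omega$ of type $(1,1)$ and $\im\omega$ positive.
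\item For such an $\omega$, we have $J_{e^\omega}\in\fu_X\otimes\bR$ if and only if $\omega\in\NS(X)\otimes\bC$. In this case $X$ is algebraic and $\omega\in\cK(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\lambda\in I_\bC\cap\Ann\gamma$ we have $\langle J_{\Omega_X}J_\gamma\lambda,\overline\lambda\rangle=i\langle J_{\Omega_X}\lambda,\overline\lambda\rangle=0$. This proves (1).

Let $J$ be the complex structure of $X$. The graph of $-\omega$ is $J_{\Omega_X}$-stable exactly when $\omega(Jv,w)+\omega(v,Jw)=0$ for all $v,w$. If $(\Omega_X,\gamma)$ is K\"ahler, then (1) with $I=V_\bR^*$ gives $[\gamma]=[e^\omega]$. For $\omega=\theta+i\eta$ of type $(1,1)$, conjugation by $e^\theta$ reduces the question of positivity to the case $\theta=0$. The form then takes the value $\eta(v,Jv)+\eta(w,Jw)$ on $(v,\eta w)$. This proves (2).

The algebra $\fu_X\otimes\bR$ is the commutant of the Hodge group of $X$. By \eqref{eqn:matrices}, it contains $J_{e^\omega}$ exactly when $\theta$ and $\eta$ are invariant under this group, that is, lie in $\NS(X)\otimes\bR$. A class in $\NS(X)\otimes\bQ$ close to $\eta$ is then a polarization.
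\end{proof}

\subsection{Lattice polarization and complex moduli}

Let $X$ be a twisted abelian variety with an ample class $h$. Let $A\subseteq\End(V)$ be the algebra generated by the $h$-self-adjoint operators $h^{-1}m$ with $m\in\NS(X)$. It is stable under the Rosati involution, and hence is semisimple. Suppose $\NS(X)$ is of type $(1,1)$ for a complex structure $J$. If one real ample class is positive for $J$, then all are, because the ample cone is connected and consists of non-degenerate forms. So $\cD(X)$ is the set of points of the Siegel space of $h$ that commute with $A$. This is a Hermitian symmetric domain; see \cite[Chapter~9]{BL04}.

An object of $\Mc(X)$ over an analytic space $S$ is a family of abelian varieties $\pi\colon\mathcal X\to S$ together with
\begin{itemize}
\item a homomorphism $j\colon\NS(X)\to H^0(S,R^2\pi_*\bZ)$ that is fiberwise of type $(1,1)$ and preserves ampleness, and
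\item a section $b$ of $R^2\pi_*(\bQ/\bZ)$.
\end{itemize}
We require that, locally on $S$, there be a marking $R^1\pi_*\bZ\cong H^1(X,\bZ)$ under which $j$ is the inclusion and $b=B$. Marked families are classified by $\cD(X)$, and the markings form a torsor under the arithmetic group
$$
\Gamma(X):=\{a\in\mathrm{GL}(H^1(X,\bZ))\mid a\text{ fixes }\NS(X)\text{ pointwise and fixes }B\}.
$$
Therefore $\Mc(X)=[\cD(X)/\Gamma(X)]$.

Note that $N(X)_\bQ$ is the subalgebra of $H^*(X,\bQ)$ generated by $\NS(X)$. In particular, it contains $1$ and the point class $\mathrm{pt}$, whose annihilators are $V$ and $V^*$.

\begin{lem}\label{lem:Gamma}
$\Gamma(X)$ is the group of spin automorphisms of $H_X$ that fix $N(X)$ pointwise.
\end{lem}
\begin{proof}
Such an automorphism fixes $\mathrm{pt}$, so its isometry restricts to an automorphism $a$ of $\Lambda_X\cap V^*=H^1(X,\bZ)$. It also fixes $1$, so it equals $\bigwedge^*a$. Conversely, $\bigwedge^*a$ normalizes $\Lambda_\bQ$, and it preserves $H_X$ exactly when $aB-B$ is integral.
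\end{proof}

\begin{lem}\label{lem:domains}
We have $\NS(X)\wedge T(X)=0$. Moreover, for a non-degenerate pure spinor $\gamma$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $[\gamma]\in\cD(X)$ if and only if $J_\gamma$ kills $N(X)$ and $\gamma$ forms a K\"ahler pair with every point of $\cQ^+(X)$.
\item $[\gamma]\in\cQ^+(X)$ if and only if $J_\gamma$ kills $T(X)$ and $\gamma$ forms a K\"ahler pair with every point of $\cD(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
A real $2$-form $m$ is of type $(1,1)$ for $J$ exactly when $m\wedge\Omega_J=0$. The classes in $H^g$ annihilated by $\NS(X)$ form a rational subspace, which therefore contains $T(X)$. By Lemma~\ref{lem:pair}, every point of $\cD(X)$ forms a K\"ahler pair with every point of $\cQ^+(X)$.

(1) The operator $J_{\Omega_J}$ acts on $H^{p,q}$ by $i(p-q)$, so it kills $N(X)$ if $[\Omega_J]\in\cD(X)$. Conversely, if $J_\gamma$ kills $1$ and $\mathrm{pt}$, then it preserves $V_\bR$ and $V^*_\bR$, so $\gamma=\Omega_J$. The K\"ahler condition then says that $[\Omega_J]\in\cD(X)$.

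(2) Let $\theta+i\eta\in\cK(X)$. The operator $J_{e^{i\eta}}$ acts as a linear combination of the Lefschetz operator of $\eta$ and its dual. Both annihilate $T(X)$, which consists of primitive classes of middle degree. Since $e^\theta$ acts trivially on $T(X)$, the conjugate $J_{e^{\theta+i\eta}}$ kills $T(X)$ as well.

Conversely, the elements of $\mathfrak{so}(\Lambda_\bR)$ that kill $T(X)$ form a rational subspace. They kill $\Omega_X$, so they commute with $J_{\Omega_X}$. Hence this subspace lies in $\fu_X\otimes\bR$, and Lemma~\ref{lem:pair} applies.
\end{proof}

\begin{defn}\label{defn:cpxP}
Let $P\subseteq N(X)$ be a primitive sublattice such that $\cQ^+(X,P):=\cQ^+(X)\cap\bP(P_\bC)$ is non-empty. Let $\cD(X,P)$ be the set of lines of non-degenerate pure spinors $\gamma$ such that $J_\gamma$ kills $P$ and $\gamma$ forms a K\"ahler pair with every point of $\cQ^+(X,P)$. Let $\Gamma(X,P)$ be the group of spin automorphisms fixing $P$ pointwise. We set
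$$
\Mc(X,P):=[\cD(X,P)/\Gamma(X,P)].
$$
We write $T(X,P)$ for the smallest primitive sublattice of $H_X$ whose complexification contains $\cD(X,P)$.
\end{defn}

By Lemmas~\ref{lem:Gamma} and~\ref{lem:domains}, the choice $P=N(X)$ recovers $\cD(X)$, $\Gamma(X)$, $\Mc(X)$ and $T(X)$.

\section{Stringy K\"ahler moduli spaces}\label{sec:kah}

We realize $B$-twisted sheaves as sheaves on the universal cover of $X$ with a projective action of $H_1(X,\bZ)$ whose commutator is $e^{2\pi iB}$. The sign is normalized so that a twisted $C^\infty$ line bundle has $c_1\equiv B$. Since the twisting cocycle is constant, Atiyah classes and Chern characters are defined as usual, and $\ch$ takes values in $H_X$. Numerical and homological equivalence agree on abelian varieties \cite{Lie68}, so $\ch$ embeds the numerical Grothendieck group $\Kn(X)$ in $H_X$.

Let $\Stab(X)$ be the space of stability conditions $\sigma=(Z,\sP)$ with the support property with respect to $\Kn(X)$. This means that $|Z(v)|\ge c\|v\|$ for some $c>0$ and all classes $v$ of semistable objects. Write $Z=(\gamma_Z,\ch(-))$ with $\gamma_Z\in\Kn(X)\otimes\bC$. The map $\sigma\mapsto\gamma_Z$ is a local isomorphism \cite{Bri07}, and $\sigma$ is reduced if $\gamma_Z$ is a pure spinor. We need the following description of the reduced locus.

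\begin{prop}\label{prop:reduced}
For every twisted abelian variety $X$, the map $\sigma\mapsto[\gamma_Z]$ induces an isomorphism $\Sred(X)/\bC\cong\cQ^+(X)$.
\end{prop}

For untwisted surfaces this follows from \cite[Section~15]{Bri08} and the connectedness of $\Stab(X)$, as explained in \cite{FL26}. The expectation that these central charges occur in all dimensions is discussed in \cite{Pol14}; see \cite{BMS16} for threefolds. For untwisted $X$ we use two results of Fu, Li and Zhao \cite[Theorem~1.1 and Corollary~2.16]{FLZ22}. For every $\sigma\in\Stab(X)$, skyscraper sheaves are stable of a common phase, and simple semihomogeneous bundles are stable.

\subsection{Isogenies and twists}

For an object $E$ with Harder--Narasimhan (HN) factors $E_j\in\sP(\phi_j)$ and for $s\in\bR$, put
$$
\mu_s(E)=\sum_j|Z(E_j)|\,e^{s\phi_j}.
$$
This mass is subadditive in exact triangles \cite[Proposition~3.3]{Ike21}. The extreme phases of $E$ are $\phi^\pm(E)=\lim_{s\to\pm\infty}s^{-1}\log\mu_s(E)$.

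Let $S$ be a smooth projective variety with a very ample line bundle $L$, and let $\Psi\colon\Db(S)\to\Db(X)$ be an exact functor. The bundles $L^j$ with $1\le j\le\dim S+1$ split-generate $\Db(S)$ \cite{Orl09}. So the diagonal of $S\times S$ is built from the $L^j\boxtimes L^k$ by finitely many shifts, cones and summands. Subadditivity gives a constant $C=C(\sigma,\Psi,L,s)$ with
\begin{equation}\label{eqn:mass}
\mu_s(\Psi F)\le C\sum_{j=1}^{\dim S+1}\sum_ih^i(F\otimes L^j)\qquad\text{for every coherent sheaf $F$ on $S$.}
\end{equation}

The next two lemmas are due to Polishchuk \cite{Pol07} in the untwisted case. We give proofs that allow a twist.

\begin{lem}\label{lem:invariant}
Every $\sigma\in\Stab(X)$ is invariant under $\Pic^0(X)$. If $X$ is untwisted, it is also invariant under translations.
\end{lem}
\begin{proof}
Denote the group by $G$ and its action by $T_y$. Fix $z\in G$ and a smooth connected projective curve $S\to G$ passing through $0$ and $z$. For an object $E$, the family $(T_yE)_{y\in S}$ is the kernel of a functor $\Psi$ with $\Psi(\cO_y)=T_yE$.

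Let $x\in S$, and let $y_1,\dots,y_n\in S$ be distinct. The bundle $\cO(\sum y_k)$ is an iterated extension of a line bundle of degree $0$ and $n$ copies of $\cO_x$. Its quotient by $\cO$ is $\bigoplus\cO_{y_k}$. By \eqref{eqn:mass},
$$
\sum_k\mu_s(T_{y_k}E)\le n\,\mu_s(T_xE)+C',
$$
with $C'$ independent of $n$ and the $y_k$. Hence $\mu_s(T_yE)\le\mu_s(T_xE)$ for all $s\in\bZ$ and all $y$ outside a countable set. Letting $s\to\pm\infty$, we see that $T_xE\in\sP(\phi)$ implies $T_yE\in\sP(\phi)$ for very general $y$.

Now let $E\in\sP(\phi)$, and let $F_j\in\sP(\phi_j)$ be the HN factors of $T_zE$. Apply the above to $E$ at $0$ and to each $T_{-z}F_j$ at $z$. For very general $y$, the object $T_yE$ lies in $\sP(\phi)$ and has HN factors $T_{y-z}F_j\in\sP(\phi_j)$. Thus $T_zE\in\sP(\phi)$.
\end{proof}

\begin{lem}\label{lem:isogeny}
Let $f\colon X'\to X$ be an isogeny with $f^*B=0$, and regard $X'$ as untwisted. Then
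$$
Z'=Z\circ f_*,\qquad\sP'(\phi)=\{F\mid f_*F\in\sP(\phi)\}
$$
defines a bijection $f^\sharp\colon\Stab(X)\to\Stab(X')$. We have $\gamma_{Z'}=f^*\gamma_Z$, and both $f_*$ and $f^*$ preserve HN filtrations.
\end{lem}
\begin{proof}
Each of $f_*f^*$ and $f^*f_*$ is a finite direct sum of autoequivalences as in Lemma~\ref{lem:invariant}, one of which is the identity. So $f_*$ is faithful, which gives the required vanishing of morphisms for $\sP'$. Also $f^*\sP(\phi)\subseteq\sP'(\phi)$, so every object $f^*E$ has an HN filtration. Any $F$ is a direct summand of $f^*f_*F$. By functoriality, the corresponding idempotent acts on the HN filtration and splits it, so $F$ has an HN filtration as well. The support property is preserved, as $f_*$ is an isomorphism on $\Kn\otimes\bQ$. Exchanging the roles of $f_*$ and $f^*$, and dividing the central charge by $\deg f$, gives the inverse map.
\end{proof}

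This reduces Proposition~\ref{prop:reduced} to the untwisted case. Until its proof is complete, $X$ is untwisted and $L$ is a symmetric very ample line bundle with class $H$. The next two lemmas establish, for all stability conditions on $X$, versions of the Bayer and restriction properties of \cite{Li26}.

\begin{lem}\label{lem:bayer}
For every $\sigma\in\Stab(X)$, we have $\sP(\phi)\otimes L^{-1}\subseteq\sP(\le\phi)$ and $\sP(\phi)\otimes L\subseteq\sP(\ge\phi)$.
\end{lem}
\begin{proof}
Both inclusions say that $\Hom(G,E\otimes L^{-1})=0$ for semistable $G$ and $E$ with $\phi(G)>\phi(E)$. Let $\mathcal R$ be the Fourier--Mukai transform of $G^\vee\otimes E$ to $\widehat X$. Its derived fibers are the complexes $\mathrm R\!\Hom(G,E\otimes M)$ with $M\in\Pic^0(X)$. By Lemma~\ref{lem:invariant} they lie in degrees $\ge1$, and hence so does $\mathcal R$. By \cite{Muk81}, $L^{-1}$ is the transform of a vector bundle $F$ on $\widehat X$. Therefore $\mathrm R\!\Hom(G,E\otimes L^{-1})=\mathrm R\Gamma(\widehat X,\mathcal R\otimes F)$ lies in degrees $\ge1$.
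\end{proof}

\begin{lem}\label{lem:twist}
For every $\sigma\in\Stab(X)$, there are $t_0,K>0$ with the following property. If $a,m$ are integers with $t=a/m^2\in[0,t_0]$, then
$$
\sP(\phi)\otimes[m]_*L^a\subseteq\sP([\phi,\phi+Kt]).
$$
\end{lem}
\begin{proof}
Write $\cV_t=[m]_*L^a$, so that $\ch\cV_t=m^{2g}e^{tH}$. Since $E\otimes\cV_t=[m]_*([m]^*E\otimes L^a)$, the lower bound is Lemma~\ref{lem:bayer} applied to $[m]^\sharp\sigma$.

By Lemma~\ref{lem:isogeny}, there is a stability condition $\sigma_t$ with
$$
Z_t(v)=Z(e^{tH}v),\qquad\sP_t(\phi)=\{E\mid E\otimes\cV_t\in\sP(\phi)\}.
$$
Replacing $(m,a)$ by $(km,k^2a)$ replaces $\cV_t$ by a sum of its twists by elements of $\Pic^0(X)$. So $\sigma_t$ depends only on $t$. Fix $E\neq0$, and let $M_s(t)=m^{-2g}\mu_s(E\otimes\cV_t)$ be its mass for $\sigma_t$.

We claim that $M_s$ extends continuously from $[0,1]\cap\bQ$ to $[0,1]$. Write $t<t'$ with a common denominator $m^2$. A section of a power of $L$ gives an injection $\cV_t\to\cV_{t'}$, with cokernel $F$. For $j\geq1$, the sheaf $F\otimes L^j$ has no higher cohomology, and
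$$
h^0(F\otimes L^j)=m^{2g}\chi(L)\big((j+t')^g-(j+t)^g\big).
$$
Applying \eqref{eqn:mass} to $\Psi=E\otimes-$ gives $|M_s(t')-M_s(t)|\le C(E,s)\,|t'-t|$. This proves the claim.

It remains to make the estimate independent of $E$. There is $c>0$ such that $|Z_t(v)|\ge2c\|v\|$ for all rational $t\in[0,1]$ and all $\sigma_t$-semistable classes $v$. Choose $t_0\le1$ so small that a class which is semistable for one $t\in[0,t_0]$ satisfies $|Z_{t'}(v)|\ge c\|v\|$ for all $t'\in[0,t_0]$. For such classes, $|\frac{d}{dt}\log Z_t(v)|\le K$ on $[0,t_0]$, with $K$ independent of $v$.

Since $M_0$ is bounded, only finitely many lists of classes occur as HN factors of $E$ for rational $t\in[0,t_0]$. Since $M_{\pm1}$ are bounded, so are the phases of these factors. Hence, at each rational $t\in[0,t_0]$, the function $\log M_s$ agrees with one of finitely many functions
$$
\log\sum_j|Z_t(v_j)|\,e^{s\phi_j(t)},
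$$
where $\pi\phi_j(t)$ is a continuous argument of $Z_t(v_j)$. Each of them is Lipschitz with constant $K(1+|s|)$. By continuity, the agreement holds at every real $t\in[0,t_0]$. A continuous selection from finitely many functions with a common Lipschitz constant has the same Lipschitz constant. So $\log M_s(t)-\log M_s(0)\le K(1+|s|)t$. Dividing by $s$ and letting $s\to\infty$ gives $\phi^+(E\otimes\cV_t)\le\phi^+(E)+Kt$.
\end{proof}

\subsection{Reduced stability conditions}

For products of curves, the following uniqueness statement was proved in \cite{LMPSZ25}. We also argue by restricting to divisors, and finish with a comparison of nearby slicings of the kind used in \cite{Bri07,FLZ22}.

\begin{lem}\label{lem:unique}
If $\sigma,\tau\in\Stab(X)$ have the same central charge and assign the same phase to skyscraper sheaves, then $\sigma=\tau$.
\end{lem}
\begin{proof}
Replace $\sigma$ and $\tau$ by their images under $[m]^\sharp$ with $m$ large. Every $F$ is a summand of $[m]^*[m]_*F$. So Lemma~\ref{lem:twist} with $a=1$ lets us assume that both slicings satisfy
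\begin{equation}\label{eqn:restriction}
\sP(\le\phi)\otimes L\subseteq\sP(\le\phi+1).
\end{equation}

For a subspace $W\subseteq H^0(L)$, let $\mathcal C_W$ be the class of objects $F$ for which $s\colon F\to F\otimes L$ vanishes for all $s\in W$. This class is closed under HN truncation for both $\sigma$ and $\tau$. Indeed, take a triangle $F'\to F\to F''$ with $F'\in\sP(>\phi)$ and $F''\in\sP(\le\phi)$. If $s$ vanishes on $F$, then on $F'$ it factors through a morphism $F'\to F''\otimes L[-1]$. On $F''$ it factors through a morphism $F'[1]\to F''\otimes L$. Both morphisms vanish by \eqref{eqn:restriction}.

We show by descending induction on $\dim W$ that $\sigma$ and $\tau$ give the same HN filtrations and phases on $\mathcal C_W$. The case $W=0$ is the lemma. If $W$ has codimension at most $1$, its base locus is at most a point. The cohomology sheaves of an object of $\mathcal C_W$ then have finite length, so its canonical filtration is its HN filtration for both $\sigma$ and $\tau$.

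Otherwise, choose a $2$-dimensional $W'\subseteq H^0(L)$ with $W'\cap W=0$. Let $E\in\mathcal C_W\cap\sP_\sigma(\phi)$. For $0\ne s\in W'$, the cone $E\otimes\cO_{\{s=0\}}$ of $s\colon E\otimes L^{-1}\to E$ belongs to $\mathcal C_{W+\bC s}$. It lies in $\sP_\sigma(\le\phi+1)$ by Lemma~\ref{lem:bayer}, and hence in $\sP_\tau(\le\phi+1)$ by induction. For $G\in\sP_\tau(>\phi+1)$, it follows that
$$
s\colon\Hom(G,E\otimes L^{-1})\longrightarrow\Hom(G,E)
$$
is bijective for every nonzero $s\in W'$. Its determinant is a binary form without nontrivial zeros, so $\Hom(G,E)=0$. Thus $E\in\sP_\tau(\le\phi+1)$.

Consequently, every $F\in\mathcal C_W\cap\sP_\tau(\psi)$ lies in $\sP_\sigma(\ge\psi-1)$, because it maps nontrivially to its last HN factor for $\sigma$. The same statements hold with $\sigma$ and $\tau$ exchanged.

Let $F\to E\to E'$ be the triangle in which $F\in\sP_\tau(\psi)$ is the first HN factor of $E$ for $\tau$. Suppose that $\psi>\phi$. Since $E'\in\mathcal C_W\cap\sP_\tau(<\psi)$, we have $E'[-1]\in\sP_\sigma(<\psi)$. Hence $F\in\sP_\sigma([\psi-1,\psi))$, which contradicts $Z(F)\in\bR_{>0}e^{i\pi\psi}$. So $E\in\sP_\tau(\le\phi)$. Apply the symmetric statement to the last HN factor of $E$ for $\tau$, which receives a nonzero map from $E$. This gives $E\in\sP_\tau(\ge\phi)$ and completes the induction.
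\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduced}]
\emph{The image lies in $\cQ^+(X)$.} Let $\sigma$ be reduced. Since $Z(\mathrm{pt})\ne0$, we may assume that $\gamma_Z=e^{\theta+i\eta}$ with $\theta,\eta\in\NS(X)\otimes\bR$. For $q\in\NS(X)\otimes\bQ$, a multiple of $e^q$ is the class of a simple semihomogeneous bundle \cite{Muk78}, which is stable. The support property gives $|Z(e^q)|\ge c\|e^q\|$. Lemma~\ref{lem:twist}, with $t\to0$, gives $\im\big(Z(He^q)/Z(e^q)\big)\ge0$. Both inequalities extend by continuity to real $q$ and real ample $H$. At $q=\theta$ they read
$$
\eta^g\ne0,\qquad H\eta^{g-1}/\eta^g\ge0.
$$
Write $\eta=h(a\,\cdot\,,\,\cdot\,)$ with $a\in\End(X)\otimes\bR$ self-adjoint. Its eigenvalues $\lambda_1,\dots,\lambda_g$ on the tangent space are real and nonzero. If a real polynomial $p$ is positive at all $\lambda_k$, then $H=h(p(a)\,\cdot\,,\,\cdot\,)$ is ample, and we obtain $\sum_kp(\lambda_k)/\lambda_k\ge0$. This forces all $\lambda_k>0$, so $\eta$ is ample.

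\emph{The image is non-empty.} Embed $X$ in $\bP^n$, with hyperplane class $H$. We use the following results of \cite{Li26}, \cite[Theorems~1.1 and~5.6]{LLL26} and \cite[Corollary~B and Proposition~4.3]{Che26}.
\begin{itemize}
\item For $a\ge1$, there is a stability condition $\sigma_a$ on $\bP^n$ with central charge $Z_a=-\int e^{-iaH}\ch$. Its semistable objects satisfy $a^k|\int H^k\ch|\le C_0|Z_a|$ for all $k$, with $C_0$ independent of $a$.
\item For $a\gg0$, the objects on $X$ whose pushforward is $\sigma_a$-semistable define an element of $\Stab(X)$.
\end{itemize}
By Grothendieck--Riemann--Roch, the central charge on $X$ is $Z_a(v)=-\int_Xe^{-iaH}f(H)v$, where $f$ is a power series with $f(0)=1$. Put
$$
Z_a'(v)=-\int_Xe^{-iaH}v,\qquad\|v\|_a^2=\sum_ka^{2k}\Big|\int_XH^kv\Big|^2.
$$
Since $f$ is invertible, $\|v\|_a\le C|Z_a(v)|$ for semistable classes $v$. Since $f(0)=1$, we have $|Z_a'(v)-Z_a(v)|\le C'\|v\|_a/a$ for all $v$. The constants $C,C'$ do not depend on $a$.

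Fix a large $a$. For small $\delta>0$, the quadratic form
$$
2C^2|Z_a(v)|^2-\|v\|_a^2-\delta\|v\|^2
$$
is non-negative on semistable classes. It is negative definite on the kernel of $(1-t)Z_a+tZ_a'$ for every $t\in[0,1]$. A path of central charges with this property lifts to $\Stab(X)$ \cite[Proposition~A.5]{BMS16}. Hence $[e^{iaH}]$ lies in the image.

\emph{The map is an isomorphism.} The image is open, because $\sigma\mapsto\gamma_Z$ is a local isomorphism. By Lemma~\ref{lem:isogeny} and tensoring with line bundles, the image is invariant under $\NS(X)_\bQ\rtimes\End(X)_\bQ^\times$. This group is dense in $\NS(X)_\bR\rtimes\End(X)_\bR^\times$. The latter acts transitively on $\cK(X)$, since an ample class $h(a\,\cdot\,,\,\cdot\,)$ is the pullback of $h$ by $\sqrt a$. So every orbit of the rational group meets the image, and the map is surjective.

Two stability conditions with proportional central charges can be moved by $\bC$ so that their central charges and the phases of points agree. So the map is injective by Lemma~\ref{lem:unique}. Being a bijective local isomorphism, it is an isomorphism.
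\end{proof}

\subsection{Calabi--Yau autoequivalences}

We again allow $X$ to be twisted. For $B=0$ the next proposition is due to Orlov and Polishchuk; see \cite{Orl02,Pol96} and \cite[Section~4.3]{GLO01}. Twisted derived Torelli theorems are proved in \cite{Pol96,LLT25}. We include a proof of the cohomological form that we need, using Orlov's method of semihomogeneous kernels.

\begin{prop}\label{prop:auteq}
The image of $\mathrm{Aut}\,\Db(X)$ in $\mathrm{GL}(H^*(X,\bQ))$ is the group of spin automorphisms of $H_X$ that preserve the line $H^{g,0}(X)$.
\end{prop}
\begin{proof}
Twist $X\times X$ by $\widetilde B=p_2^*B-p_1^*B$. The classes $\kappa\in H_{X\times X}$ correspond bijectively to the endomorphisms $\Phi_\kappa$ of $H_X$. An element $(\lambda_1,\lambda_2)\in\Lambda_\bC\oplus\Lambda_\bC$ with $\lambda_1=(v,\xi)$ annihilates $\kappa$ if and only if
\begin{equation}\label{eqn:intertwine}
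\lambda_2\circ\Phi_\kappa=\Phi_\kappa\circ(v,-\xi).
\end{equation}
Hence an invertible $\Phi_\kappa$ is a spin automorphism preserving $H^{g,0}(X)$ exactly when $\kappa$ is pure and $\Ann\kappa$ is stable under $J_{\Omega_{X\times X}}$.

An autoequivalence has a Fourier--Mukai kernel $\cE$ \cite{CS07}. Consider the map
$$
e\colon H^0(T_{X\times X})\oplus H^1(\cO_{X\times X})\longrightarrow\Ext^1(\cE,\cE),\qquad(v,\xi)\longmapsto\iota_v\mathrm{At}(\cE)+\xi\cdot\mathrm{id}.
$$
Normalize the Atiyah class so that $\ch\cE=\mathrm{tr}\exp\mathrm{At}(\cE)$. Then $\lambda\cdot\ch\cE=\mathrm{tr}\big(e(\lambda)\exp\mathrm{At}(\cE)\big)$. The source of $e$ has dimension $4g$, while $\Ext^1(\cE,\cE)\cong\Ext^1(\cO_\Delta,\cO_\Delta)$ has dimension $2g$. So $\ker e\oplus\overline{\ker e}$ is a $J_{\Omega_{X\times X}}$-stable subspace of dimension at least $4g$ that annihilates $\ch\cE$. This proves one inclusion.

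Conversely, let $\beta=\Phi_\kappa$ be a spin automorphism preserving $H^{g,0}(X)$, and let $u$ be its isometry. The shift acts by $-1$, so it suffices to realize $\pm\beta$.

Suppose first that $u(V^*)\cap V^*=0$. Then $\beta(\mathrm{pt})$ has nonzero rank, so $\pm\kappa=re^c$ with $r>0$ and $c$ rational of type $(1,1)$. In a suitable integral basis, write $c-\widetilde B=\sum_k(p_k/q_k)\,x_k\wedge y_k$ in lowest terms. Since $\kappa$ is primitive, $r=\prod_kq_k$. This is also the dimension of an irreducible unitary projective representation of $H_1(X\times X,\bZ)$ with commutator $e^{2\pi i(\widetilde B-c)}$. Tensor such a representation with the Appell--Humbert line bundle of curvature $c$ on the universal cover. The result is a $\widetilde B$-twisted bundle $\cE$ with $\ch\cE=re^c$.

The restrictions $\cE_x$ to the fibers $\{x\}\times X$ have the primitive class $\pm\beta(\mathrm{pt})$. So their projective representations are irreducible. The bundle $\cE_x^\vee\otimes\cE_y$ is flat and unitary, and hence is a sum of line bundles in $\Pic^0(X)$. Therefore $\cE_x$ is simple, and $\Ext^*(\cE_x,\cE_y)=0$ unless the two representations are isomorphic.

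Lift $y-x$ to $v\in V_\bR$. The two representations differ by the character $\exp\big(\pm2\pi i\,c((v,0),(0,\cdot))\big)$. An irreducible projective representation of a lattice is fixed only by the characters given by commutators. So an isomorphism yields $w\in H_1(X,\bZ)$ such that $(c-\widetilde B)((v,w),(0,\cdot))$ is integral. This says that the element $(\lambda_1,\lambda_2)\in\Ann e^c$ lying over $(v,w)$ has $\lambda_2\in\Lambda_X$. By \eqref{eqn:intertwine}, $v$ is the first component of $u^{-1}\lambda_2\in\Lambda_X$. Thus $v$ is integral and $x=y$. By the Bondal--Orlov criterion in its twisted form \cite[Theorem~3.2.1]{Cal00}, $\cE$ is the kernel of an equivalence.

In general, put $u_t(v,\xi)=(v+th^{-1}\xi,\xi)$, so that $u_t^{-1}(V_\bC^*)=\Ann e^{h/t}$. By Lemma~\ref{lem:pair}(1), this subspace is transverse to $u(V^*_\bC)$ for $t=-i$, and hence for all but finitely many $t$. Choose a sufficiently divisible positive integer $t$ with this property. Then $u_t$ is an isometry of $\Lambda_X$ commuting with $J_{\Omega_X}$, and both factors of $u=u_t^{-1}\cdot(u_tu)$ fall under the first case.
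\end{proof}

Since $\Omega_X\in T(X)_\bC$, Propositions~\ref{prop:reduced} and~\ref{prop:auteq} give the following.

\begin{cor}\label{cor:kah}
$\ACY(X)$ is the group of spin automorphisms of $H_X$ that fix $T(X)$ pointwise, and $\Mk(X)\cong[\cQ^+(X)/\ACY(X)]$.
\end{cor}

\begin{defn}\label{defn:kahP}
Let $P$ be as in Definition~\ref{defn:cpxP}. Let $\ACY(X,P)$ be the image in $\mathrm{GL}(H_X)$ of the autoequivalences that preserve $P$ and act trivially on $T(X,P)$. We set
$$
\Mk(X,P):=\big[(\{\sigma\in\Sred(X)\mid\gamma_Z\in P_\bC\}/\bC)\,\big/\,\ACY(X,P)\big].
$$
\end{defn}

By Proposition~\ref{prop:reduced}, this stack is $[\cQ^+(X,P)/\ACY(X,P)]$. Every autoequivalence preserves $\cQ^+(X)$, and hence $N(X)$. So $\Mk(X,N(X))=\Mk(X)$.

\section{Mirror pairs of abelian varieties}\label{sec:mirror}

Both moduli spaces are now expressed through $H_X$. In this section we show that a mirror map exchanges them. We then construct mirror maps and decide when they give mirror partners.

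\subsection{The mirror isomorphisms}

\begin{prop}\label{prop:mirror}
Let $X$ be a twisted abelian variety, $Y$ a twisted complex torus, and $\beta\colon H_X\to H_Y$ a mirror map. Then $Y$ is algebraic, $P:=\beta(T(X))$ lies in $N(Y)$, and
$$
\beta(\cD(X))=\cQ^+(Y,P),\qquad\beta(\cQ^+(X))=\cD(Y,P),\qquad\beta(N(X))=T(Y,P).
$$
Moreover, $\beta$ induces isomorphisms $\Mc(X)\cong\Mk(Y,P)$ and $\Mk(X)\cong\Mc(Y,P)$.
\end{prop}
\begin{proof}
Identify $H_X$ with $H_Y$ through $\beta$, so that $[\Omega_Y]=[e^\omega]$ for some $\omega\in\cK(X)$. Let $\mathfrak g\subseteq\mathfrak{gl}(V)$ be the rational Lie algebra annihilating $\NS(X)$. By \eqref{eqn:matrices}, its action on $V\oplus V^*$ commutes with $J_{e^\omega}$. Thus $\mathfrak g\subseteq\fu_Y$.

Let $[\Omega_J]\in\cD(X)$. Then $(\Omega_Y,\Omega_J)$ is a K\"ahler pair and $J_{\Omega_J}\in\mathfrak g\otimes\bR$. By Lemma~\ref{lem:pair} applied to $Y$, the torus $Y$ is algebraic and $[\Omega_J]\in\cQ^+(Y)$. Hence $P\subseteq N(Y)$ and $\cD(X)\subseteq\cQ^+(Y,P)$.

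Conversely, let $[\gamma]\in\cQ^+(Y,P)$. Then $\gamma\in T(X)_\bC$ is homogeneous of degree $g$ on $X$. So $\Ann\gamma$ is the sum of its intersections with $V_\bC$ and $V^*_\bC$, and $\gamma=\Omega_J$ for some $J$. Since $\NS(X)\wedge\gamma=0$, the lattice $\NS(X)$ is of type $(1,1)$ for $J$. Since $(\gamma,e^\omega)$ is a K\"ahler pair, $\im\omega$ is positive for $J$. Thus $[\gamma]\in\cD(X)$, which proves the first equality. The second is now Lemma~\ref{lem:domains}(2), and the third follows from the second.

It remains to compare the groups. Corollary~\ref{cor:kah} gives $\ACY(X)=\Gamma(Y,P)$. By Lemma~\ref{lem:Gamma}, $\Gamma(X)$ consists of the spin automorphisms fixing $N(X)=T(Y,P)$ pointwise. These preserve $P$ and fix $\Omega_Y$. By Proposition~\ref{prop:auteq}, they form exactly the group $\ACY(Y,P)$. So $\beta$ identifies the domains together with the groups acting on them.
\end{proof}

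\begin{proof}[Proof of Theorem~\ref{thm:main}]
This is the case $P=N(Y)$ of Proposition~\ref{prop:mirror}. The isomorphisms are induced by the equivariant linear map $\beta$. They therefore identify the local systems, and they send the line of the period $\Omega_J$ to the line of the central charge $\gamma_Z=\beta(\Omega_J)$.
\end{proof}

\begin{rmk}\label{rmk:family}
For mirror partners we have shown that $\beta(\cD(X))=\cQ^+(Y)$ and $\beta(N(X))=T(Y)$. So $\beta^{-1}$ also satisfies Definition~\ref{defn:mirror}. Since $\beta(\cQ^+(X))=\cD(Y)$, every member of $\Mc(Y)$ with the same N\'eron--Severi group as $Y$ is again a mirror partner of $X$.
\end{rmk}

\subsection{Existence of mirror partners}

We construct mirror maps by $T$-duality. For integral splittings this goes back to \cite[Sections~9 and~10]{GLO01}. A splitting that is only rational produces a twist.

Let $\omega\in\cK(X)$, and let $V=W_1\oplus W_2$ be a rational decomposition such that $\omega$ vanishes on both summands. Put $\Lambda_k=W_k\oplus W_k^\perp$, where $W_k^\perp\subseteq V^*$ is the annihilator. These are complementary maximal isotropic subspaces of $\Lambda_\bQ$. They are $J_{e^\omega}$-stable by \eqref{eqn:matrices}.

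Let $Y$ be the quotient of $\Lambda_2\otimes\bR$ by the projection of $\Lambda_X$, with the complex structure $-J_{e^\omega}$. By unimodularity, $H^1(Y,\bZ)=\Lambda_X\cap\Lambda_1$. Since $\Lambda_X$ is also even, this sublattice has an isotropic complement in $\Lambda_X$. The complement is the graph of $-B_Y$ for some $B_Y\in H^2(Y,\bQ)$. Twisting $Y$ by $B_Y$, we obtain $\Lambda_Y=\Lambda_X$ and $J_{\Omega_Y}=J_{e^\omega}$. A spin isomorphism inducing this identification is a mirror map. We denote the resulting twisted abelian variety by $Y(\omega,W_1,W_2)$. Note that
\begin{equation}\label{eqn:untwisted}
Y(\omega,W_1,W_2)\text{ is untwisted}\iff\Lambda_X=(\Lambda_X\cap\Lambda_1)\oplus(\Lambda_X\cap\Lambda_2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose a basis of $H^1(X,\bZ)$ in which $h=\sum_kd_k\,x_k\wedge y_k$. Let $W_1$ and $W_2$ be the common kernels of the $y_k$ and of the $x_k$, respectively. Take $\omega=\tau h$, with $\tau$ in the upper half-plane $\cH$, and apply Proposition~\ref{prop:mirror} to $Y=Y(\omega,W_1,W_2)$. If $B=0$, then $Y$ is untwisted by \eqref{eqn:untwisted}. In this case the construction splits into $g$ blocks, and $Y=\prod_k\bC/(\bZ+d_k\tau\bZ)$.
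\end{proof}

\begin{lem}\label{lem:partners}
Suppose that $\NS(X)$ vanishes on both summands of $V=W_1\oplus W_2$. Then $Y(\omega,W_1,W_2)$ is a mirror partner of $X$ for very general $\omega\in\cK(X)$. Conversely, every mirror partner of $X$ is of the form $Y(\omega,W_1,W_2)$ for such a decomposition and some $\omega\in\cK(X)$.
\end{lem}
\begin{proof}
A rational endomorphism commutes with $J_{e^\omega}$ exactly when it preserves $\Ann e^\omega$. This is a closed analytic condition on $\omega$. So for very general $\omega$, the algebra $\fu_Y$ commutes with $J_{e^{\omega'}}$ for all $\omega'\in\cK(X)$.

Let $[\gamma]\in\cQ^+(Y)$. By Lemma~\ref{lem:pair}(3), $J_\gamma$ commutes with all these operators. By \eqref{eqn:grading} it preserves $V_\bR$ and $V_\bR^*$, so $\gamma=\Omega_J$. By Lemma~\ref{lem:pair}(2), every $\omega'\in\cK(X)$ is of type $(1,1)$ for $J$, and $\im\omega$ is positive. Hence $\cQ^+(Y)\subseteq\cD(X)$. With Proposition~\ref{prop:mirror}, this gives $N(Y)=T(X)$.

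Conversely, let $Y$ be a mirror partner with an ample class $h'$. The classes $e^{ih'}$ and $e^{2ih'}$ correspond to points $[\Omega_{J_1}],[\Omega_{J_2}]\in\cD(X)$. By \eqref{eqn:grading} for $Y$, the operator $J_{\Omega_{J_1}}J_{\Omega_{J_2}}$ acts by $-\frac12$ on $H^1(Y,\bQ)$ and by $-2$ on $H_1(Y,\bQ)$. In particular it is rational. It is induced by the automorphism $J_1J_2$ of $V$, which fixes every class in $\NS(X)$. Let $W_1,W_2\subseteq V$ be the eigenspaces for $-\frac12$ and $-2$. Then $\NS(X)$ vanishes on each of them, and $H^1(Y,\bQ)=\Lambda_1$ and $H_1(Y,\bQ)=\Lambda_2$. Thus $Y$ arises from the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The implication (1)$\implies$(2) is Theorem~\ref{thm:main}.

(2)$\implies$(3): Tensoring with an ample line bundle of class $h'$ on $Y$ is Calabi--Yau, since $h'\wedge T(Y)=0$. So $\tau\mapsto\tau h'$ defines a map from the punctured disc $\cH/\bZ$ to $\Mk(Y)\cong\Mc(X)$. This gives a family of polarized abelian varieties. By the monodromy theorem, a power of its monodromy on $H^1$ is unipotent, with logarithm $\nu$ satisfying $\nu^2=0$. On $T(X)_\bQ\cong N(Y)_\bQ$, the derivation induced by $\nu$ is a nonzero multiple of cup product with $h'$. So its $g$-th power is nonzero. On the other hand, a square-zero endomorphism of rank $r$ induces a derivation of the exterior algebra whose $(r+1)$-st power vanishes. Hence $\nu$ has rank $g$.

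(3)$\implies$(4): Let $\nu$ act on $V$. For $m\in\NS(X)$ we have $m(\nu v,\nu w)=-m(v,\nu^2w)=0$. So the image of $\nu$ is the required subspace.

(4)$\implies$(1): Let $W_1$ be the given subspace. It is Lagrangian for $h$. It is $A$-stable, because $h^{-1}m(W_1)$ is $h$-orthogonal to $W_1$ for all $m\in\NS(X)$. Choose an $A$-linear projection $p$ onto $W_1$, and let $p^*$ be its $h$-adjoint. Then $1-p^*$ is also an $A$-linear projection onto $W_1$, and hence so is $q=\frac12(p+1-p^*)$. Since $q^*=1-q$, the $A$-stable complement $W_2=\ker q$ is Lagrangian for $h$. Therefore $\NS(X)$ vanishes on $W_2$, and Lemma~\ref{lem:partners} applies.

The last assertion of the theorem follows from Lemma~\ref{lem:partners} and \eqref{eqn:untwisted}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
Under either hypothesis of the first statement, $A$ is commutative and consists of self-adjoint operators. It is thus a product of fields, and $h$ is the trace of an $A$-bilinear symplectic form. A Lagrangian submodule for this form satisfies condition (4).

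For a surface, the planes on which $\NS(X)$ vanishes are the kernels of the nonzero isotropic vectors of $T(X)_\bQ$. If $\rho(X)=4$, this space is definite. If $\rho(X)=3$, then $T(X)_\bQ\cong\NS(X)_\bQ(-1)$ by Witt cancellation in $U_\bQ^{\oplus3}$. Finally, $\NS(X)$ is isotropic exactly when $X$ is not simple \cite[Section~4.3]{FL26}.
\end{proof}

\subsection{Examples of mirror pairs}

We first check that Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{FL26}.

\begin{prop}\label{prop:surfaces}
Two untwisted abelian surfaces $X$ and $Y$ are mirror partners if and only if there are lattice isometries $T(X)\cong N(Y)$ and $N(X)\cong T(Y)$.
\end{prop}
\begin{proof}
A mirror map preserves the Mukai pairing up to sign. The sign is positive, because $(\gamma,\overline\gamma)>0$ on both $\cD$ and $\cQ^+$. So mirror partners have the stated isometries.

Conversely, suppose $T(X)\cong U\oplus\NS(Y)$. The standard basis of $U$ has the form $x_1\wedge x_2$, $x_3\wedge x_4$ for a basis $(x_k)$ of $H^1(X,\bZ)$. The kernels of these two forms split $H_1(X,\bZ)$, and $\NS(X)$ vanishes on them. Lemma~\ref{lem:partners} gives an untwisted partner $Y'$. The annihilators of the two forms are $\Lambda_1$ and $\Lambda_2$, so the mirror map sends $U$ to $H^0\oplus H^4$. Hence there is an isometry $\NS(Y')\cong\NS(Y)$. After a change of sign if necessary, it preserves the ample cones.

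By \cite[Theorem~1.6]{FL26}, this lattice has rank at most $2$ or equals $U\oplus\bZ(-2n)$. Its primitive embedding in $U^{\oplus3}$ is therefore unique \cite[Theorem~1.14.4]{Nik79}, and the isometry extends to $H^2$. The lattice $T(Y')\cong N(X)$ contains a copy of $U$, and $\mathrm O(U)$ surjects onto $\mathrm O(U^{\oplus3})/\mathrm{SO}^+(U^{\oplus3})$. Since $\mathrm{SO}^+(U^{\oplus3})$ is the image of $\mathrm{SL}_4(\bZ)$ \cite[Lemma~1]{Shi78}, we may choose the extension to be induced by an isomorphism on $H^1$. Now Remark~\ref{rmk:family} shows that $Y$ is a partner of $X$.
\end{proof}

\begin{eg}\label{eg:rank-one}
Let $X$ be untwisted with $\NS(X)=\bZ h$, where $h$ has type $(d_1,\dots,d_g)$ with $1=d_1\mid\cdots\mid d_g$. Then $\Mc(X)$ is the moduli stack of polarized abelian varieties of this type. It is the stringy K\"ahler moduli space of $\prod_k\bC/(\bZ+d_k\tau\bZ)$ for very general $\tau$. In particular, $\Mk(E^g)\cong\mathcal A_g$ for a very general elliptic curve $E$.

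The isometry of an element of $\ACY(X)$ commutes with all complex structures in the Siegel space. So it has the form
$$
(v,\xi)\longmapsto(av+bh^{-1}\xi,\ chv+d\xi),\qquad ad-bc=1.
$$
It is integral exactly when $a,c,d\in\bZ$ and $b\in d_g\bZ$. Conversely, the group $\mathrm{SL}_2(\bR)$ of all such maps is generated by the Lefschetz operators, so it fixes $T(X)$. Hence $\Mk(X)\cong[\cH/\Gamma_0(d_g)]$, where $\Gamma_0(d_g)\subseteq\mathrm{SL}_2(\bZ)$.
\end{eg}

The next example shows that the Calabi--Yau condition has to involve all of $T(X)$.

\begin{eg}\label{eg:weil}
Let $p$ be a prime and $M=\bZ[\sqrt{-p}]^2$. Let $q$ be the standard unimodular symmetric form on $M\oplus M^*$. Extend multiplication by $\sqrt{-p}$ to a $q$-skew operator $\lambda$ preserving $M^*$, and put $h=q(\lambda\,\cdot\,,\,\cdot\,)$ and $a=\lambda/\sqrt p$. Choose an $a$-stable orthogonal decomposition of $(M\oplus M^*)_\bR$ into a positive and a negative definite part. Let $J$ equal $a$ on the first part and $-a$ on the second. This defines an abelian fourfold $X$ of Weil type, on which $h$ is a polarization of type $(1,1,p,p)$. For a very general choice, $\NS(X)=\bZ h$ by a theorem of Weil; see \cite{vG94}. So $\Mc(Y)\cong[\cH/\Gamma_0(p)]$ for any mirror partner $Y$.

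The integral isometry $u(v,\xi)=(q^{-1}\xi,qv)$ commutes with $J_{\Omega_X}$, so it comes from an autoequivalence $\Phi$. By \eqref{eqn:matrices}, we have $u=a^{-1}J_\gamma$, where $\gamma=e^{ih/\sqrt p}$ and $a$ acts naturally on $V_\bR\oplus V_\bR^*$. By Schur's lemma and a comparison of determinants, $\Phi$ acts on cohomology as $\pm a^{-1}\exp(\frac\pi2\tilde J_\gamma)$. The operator $a$ fixes $h$ and acts on $H^{4,0}(X)$ by $i^2(-i)^2=1$. The second factor fixes $T(X)$ and sends $[e^{\tau h}]$ to $[e^{-h/(p\tau)}]$.

Thus $\Phi$ or $\Phi[1]$ acts trivially on $H^{4,0}(X)$, while it acts on $\cH$ as the Fricke involution. Dividing by all autoequivalences that fix $H^{4,0}(X)$ would therefore identify the two cusps of $\Mc(Y)$.
\end{eg}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
Let $\det X$ be the invertible module $\bigwedge^2_{\cO_F}H_1(X,\bZ)$, oriented at each real place by the complex structure. Taking traces identifies $\NS(X)$ with $\Hom_{\cO_F}(\det X,\fd^{-1})$, compatibly with positivity. So $\fc(X)=(\fd\cdot\det X)^{-1}$ and $A=F$. In particular, the real multiplication is unique up to automorphisms of $F$. By Steinitz's theorem, $\fc(X)$ determines the oriented module $H_1(X,\bZ)$, and hence the family $\Mc(X)$.

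By Lemma~\ref{lem:partners} and \eqref{eqn:untwisted}, the untwisted partners $Y$ of $X$ come from decompositions $H_1(X,\bZ)=\fa_1\oplus\fa_2$ into invertible $\cO_F$-modules. The class of $\fa_2$ can be prescribed arbitrarily. The ring $\cO_F$ acts on $\Lambda_X$ by $(a,a^t)$, and this action commutes with $J_{e^\omega}$. Hence $Y$ has real multiplication by $\cO_F$, with
$$
H_1(Y,\bZ)=\fa_2\oplus\Hom_\bZ(\fa_1,\bZ)\cong\fa_2\oplus\fa_1^{-1}\fd^{-1},\qquad\rho(Y)=\dim\cD(X)=g.
$$
At a real place, let $(w_1,w_2)$ be a positively oriented basis for $X$ adapted to the decomposition, with dual basis $(w_1^*,w_2^*)$. By \eqref{eqn:matrices}, the coefficient of $w_1^*$ in $-J_{e^\omega}w_2$ is positive. So $(w_2,w_1^*)$ is positively oriented for $Y$. Therefore $\det X\cdot\det Y=\fa_2^2\fd^{-1}$ in $\mathrm{Cl}^+(F)$, that is,
$$
\fc(X)\,\fc(Y)\,\fd=\fa_2^{-2}.
$$
Together with Remark~\ref{rmk:family}, this proves the first statement. The second follows, because $\fc(X)$ is trivial when $X$ is principally polarized.
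\end{proof}

\end{document}
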